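\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\mathrm{E}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\proba}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Isoperimetry for spherically symmetric log-concave measures by radial transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huet's isoperimetric inequalities for the probability measures on $\R^n$ with density proportional to $\exp(-\phi(|x|))$, where $\phi$ is convex and non-decreasing. Conditioned on a ball, such a measure is the image of the Gaussian measure under a radial map, whose Lipschitz constant is bounded by looking at where two densities cross. The only result used without proof is the Gaussian isoperimetric inequality. One argument covers all such $\phi$, all dimensions and sets of every size.
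\end{abstract}

\section{Introduction}

Huet \cite{huet} found isoperimetric inequalities, with the right dependence on the dimension, for the probability measures
\[
\mu_{n,\phi}(dx)=\frac{e^{-\phi(|x|)}\,dx}{Z_{n,\phi}}
\]
on $\R^n$. Here and below, $\phi:\R^+\to\R^+$ is convex, non-decreasing and not identically zero, with $\phi(0)=0$. We write $\wedge$ and $\vee$ for minimum and maximum, and for $a\in(0,1)$ we set
\[
\tilde a=a\wedge(1-a),\qquad L=\log\frac1{\tilde a}.
\]

\begin{theorem}[Huet {\cite[Theorem 4 of the arXiv version]{huet}}]\label{thm:huet}
There is a universal constant $C>0$ such that the following holds for all $n\ge1$ and $a\in(0,1)$.
\begin{enumerate}[i)]
\item If $\sqrt\phi$ is concave, then
\[
\Is_{\mu_{n,\phi}}(a)\ge C\,\frac{\sqrt n}{\phi^{-1}(n)}\ \phi^{-1}(1)\,\frac{\tilde a\,L}{\phi^{-1}(L)}.
\]
\item If $r\mapsto\sqrt{\phi(r)}/r$ is non-decreasing, then
\[
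\Is_{\mu_{n,\phi}}(a)\ge C\,\frac{\sqrt n}{\phi^{-1}(n)}\ \tilde a\sqrt L.
\]
\end{enumerate}
\end{theorem}

The isoperimetric function $\Is_\mu(a)$ is the infimum, over Borel sets $A$ with $\mu(A)=a$, of
\[
\mu^+(\partial A)=\liminf_{\varepsilon\to0^+}\frac{\mu(A_\varepsilon\setminus A)}{\varepsilon},
\qquad\text{where } A_\varepsilon=\{x;\ d(x,A)\le\varepsilon\}.
\]
At $a=0$ and $a=1$ the bounds are read as $0$ and there is nothing to prove. For $\phi(r)=r^\alpha$ with $\alpha\ge1$, the theorem gives the lower bound $Cn^{\frac12-\frac1\alpha}\,\tilde a\,L^{1-\frac1{\alpha\wedge2}}$, which is Theorem 3 of \cite{huet}.

The model case is the standard Gaussian measure $\gamma_n$. By the theorem of Sudakov--Tsirelson \cite{ST} and Borell \cite{borell}, $\Is_{\gamma_n}=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the normal distribution function. We use it in the following form: there is a universal $c_0>0$ such that, for all $b\in(0,\frac12]$ and all Borel sets $E\subset\R^n$,
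\begin{equation}\label{eq:gauss}
b\le\gamma_n(E)\le1-b\quad\Longrightarrow\quad \gamma_n^+(\partial E)\ge c_0\,b\sqrt{\log\frac1b}.
\end{equation}

The purpose of this note is to deduce Theorem \ref{thm:huet} from \eqref{eq:gauss} by elementary means. Both cases come from a single inequality, which requires neither smoothness nor any comparison between $\phi$ and $r^2$. Put
\[
\omega(m)=\frac{\phi^{-1}(m)}{\sqrt m},\qquad m>0.
\]

\begin{theorem}\label{thm:main}
For all $\phi$ as above, all $n\ge1$ and all $a\in(0,1)$,
\[
\Is_{\mu_{n,\phi}}(a)\ge\frac{c_0}{70}\,\frac{\tilde a\sqrt L}{\Omega},
\qquad\text{where }\ \Omega=\max_{n\le m\le n\vee L}\omega(m).
\]
\end{theorem}

The proof in \cite{huet} follows the scheme of Bobkov's spectral gap estimate \cite{bobkov03}. It handles the law of the radius with Bobkov's inequality for log-concave measures \cite{bobkov99} and a deviation bound of Klartag \cite{klartag}, separating small sets from large ones. It then tensorizes with the sphere through a functional inequality, which relies on the isoperimetry of product measures \cite{BCR}.

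A shorter route goes through E.~Milman's theorem that concentration implies isoperimetry for log-concave measures \cite{milman}. Bizeul \cite{bizeul} combines this theorem with concentration for the radius and for the sphere (see also Bobkov \cite{bobkov10}). He shows that the log-Sobolev constant of a spherically symmetric log-concave measure is controlled by its subgaussian constant, and case ii) can be recovered from this. The preprint \cite{openai} announces the same control without symmetry. On that route, the passage to boundary measure is made by a substantial general theorem. Our proof needs no such theorem, no functional inequality, no tensorization and no thin-shell estimate.

The tools we use are not new. Lipschitz maps are a standard way of transferring Gaussian isoperimetry, Caffarelli's theorem \cite{caffarelli} being the best known instance. Radial maps were used by Takatsu \cite{takatsu} to obtain Gaussian isoperimetric inequalities for radial measures, which is the work closest to ours in method. They also appear in \cite{LW} for $\ell_p$ balls and in \cite{CFJ} for bounded radial perturbations. Counting the crossings of two densities is a classical device in the theory of stochastic orders, and Lemma \ref{lem:radial} is a star-ordering with respect to a gamma law, in the spirit of van Zwet \cite{vanzwet}. A cut-off at large radius is already present in \cite{sodin} and \cite{huet}. Our contribution is Proposition \ref{prop:lip}, where a growth condition on $\phi$ is enough for a dimension-free Lipschitz bound, and the observation that conditioning on a ball reduces the whole theorem to it.

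\medskip

Section \ref{sec:phi} gathers three simple facts about $\phi$. The radial map is studied in Section \ref{sec:transport}, and Theorems \ref{thm:main} and \ref{thm:huet} are proved in Section \ref{sec:isop}. Section \ref{sec:iso}, which is not needed for these proofs, deals with isotropic measures and with the dependence on $n$.

\section{Hypotheses on $\phi$}\label{sec:phi}

Under our standing assumptions, $\phi$ is continuous, tends to infinity, and is strictly increasing where it is positive. So $\phi^{-1}$ is well defined on $(0,+\infty)$. Convexity and $\phi(0)=0$ give
\begin{equation}\label{eq:star}
\phi(\theta r)\le\theta\,\phi(r)\qquad\text{for } r\ge0,\ \theta\in[0,1].
\end{equation}
From now on we write $\mu=\mu_{n,\phi}$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}[i)]
\item For $c\ge1$ and $m>0$, we have $\omega(cm)\le\sqrt c\,\omega(m)$.
\item The function $\omega$ is non-decreasing in case i) of Theorem \ref{thm:huet}, and non-increasing in case ii).
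\item For $m>0$, we have $\mu\{|x|\ge\phi^{-1}(m)\}\le2^ne^{-m/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $\phi^{-1}(cm)\le c\,\phi^{-1}(m)$, which is i). For ii), note that $\omega(\phi(r))=r/\sqrt{\phi(r)}$, and that $\sqrt{\phi(r)}/r$ is non-increasing when $\sqrt\phi$ is concave. Finally, iii) follows from Markov's inequality, since by \eqref{eq:star}
\[
\int e^{\phi(|x|)/2}\,d\mu(x)\le\frac1{Z_{n,\phi}}\int e^{-\phi(|x|/2)}\,dx=2^n.\qedhere
\]
\end{proof}

\section{Transport of the radial measure}\label{sec:transport}

For $R\in(0,+\infty]$, let $\mu_R$ be the measure $\mu$ conditioned on the ball $\{|x|<R\}$.

\begin{proposition}\label{prop:lip}
Suppose that $K>0$ satisfies
\begin{equation}\label{eq:growth}
r^2\le K^2\,\big(n\vee\phi(r)\big)\qquad\text{for all } r\in[0,R).
\end{equation}
Then $\mu_R$ is the image of $\gamma_n$ under an $11K$-Lipschitz map.
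\end{proposition}

Let $X$ and $G$ have laws $\mu_R$ and $\gamma_n$. The densities of $|X|$ and $|G|$ are
\[
f(r)\propto r^{n-1}e^{-\phi(r)}\mathbf 1_{r<R},\qquad g(s)\propto s^{n-1}e^{-s^2/2}.
\]
They are continuous and positive on $(0,R)$ and $(0,+\infty)$ respectively. Hence the relation
\begin{equation}\label{eq:tau}
\proba\{|X|\le\tau(s)\}=\proba\{|G|\le s\}
\end{equation}
defines an increasing $\mathcal C^1$ bijection $\tau:(0,+\infty)\to(0,R)$, and $f(\tau(s))\,\tau'(s)=g(s)$. We shall show that the map
\[
T(x)=\tau(|x|)\,\frac x{|x|},\qquad T(0)=0,
\]
has the required properties. It stretches by $\tau'(s)$ along the radius and by $\tau(s)/s$ along the sphere of radius $s$. The first lemma controls the former factor by the latter.

\begin{lemma}\label{lem:radial}
For all $s>0$, we have $\tau'(s)\le2\,\tau(s)/s$.
\end{lemma}

\begin{proof}
Fix $s$ and let $r=\tau(s)$. The random variables $|X|/r$ and $|G|^2/s^2$ have densities
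\[
p(u)=r\,f(ru),\qquad q(u)=\frac s{2\sqrt u}\,g(s\sqrt u),\qquad u>0.
\]
For $u\ge R/r$ we have $p(u)=0<q(u)$. For $u<R/r$,
\[
\log\frac{p(u)}{q(u)}=\text{constant}+\frac n2\log u+\frac{s^2u}2-\phi(ru),
\]
which is concave in $u$. Thus $J=\{p\ge q\}$ is an interval. By \eqref{eq:tau}, $p$ and $q$ give the same mass to $(0,1)$, and therefore also to $(1,+\infty)$. So $J$ meets both of these sets, and it must contain $1$. The inequality $p(1)\ge q(1)$ reads
\[
r\,f(r)\ge\frac s2\,g(s)=\frac s2\,f(r)\,\tau'(s),
\]
and it remains to divide by $f(r)>0$.
\end{proof}

The second lemma bounds the spherical factor.

\begin{lemma}\label{lem:spherical}
Assume \eqref{eq:growth} and let $\sigma=e^2K/\sqrt2$. Then $\tau(s)\le\sigma s$ for all $s>0$.
\end{lemma}

\begin{proof}
The densities of $X$ and $\sigma G$ on $\R^n$ are $\rho(|x|)$ and $\rho_\sigma(|x|)$, where
\[
\rho(r)=\frac{e^{-\phi(r)}}{Z_R}\,\mathbf 1_{r<R},\qquad
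\rho_\sigma(r)=\frac{e^{-r^2/2\sigma^2}}{(2\pi\sigma^2)^{n/2}}.
\]
By \eqref{eq:growth}, $\phi(r)\ge r^2/K^2-n$ on $[0,R)$, so the normalizing constant satisfies $Z_R\le e^n(\pi K^2)^{n/2}$. Let $r_0=R\wedge\phi^{-1}(n)$. For $r<r_0$,
\[
\rho(r)\ge e^{-2n}(\pi K^2)^{-n/2}=(2\pi\sigma^2)^{-n/2}\ge\rho_\sigma(r).
\]
For $r_0\le r<t<R$ we have $\phi(t)\ge n$, so \eqref{eq:star} and \eqref{eq:growth} give
\[
\phi(t)-\phi(r)\ge\Big(1-\frac rt\Big)\phi(t)\ge\frac{(t-r)\,t}{K^2}\ge\frac{t^2-r^2}{2\sigma^2}.
\]
Thus $\rho/\rho_\sigma$ is at least $1$ on $[0,r_0)$ and non-increasing on $[r_0,+\infty)$. It follows that $\rho-\rho_\sigma$ is non-negative up to some point and non-positive beyond it. The function
\[
r\mapsto\proba\{|X|\le r\}-\proba\{\sigma|G|\le r\}
\]
is therefore first non-decreasing and then non-increasing. As it vanishes at $0$ and at $+\infty$, it is non-negative. Taking $r=\sigma s$ and comparing with \eqref{eq:tau}, we get $\tau(s)\le\sigma s$.
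\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
The vectors $T(G)$ and $X$ are spherically symmetric, and their norms have the same law by \eqref{eq:tau}. So $T$ sends $\gamma_n$ to $\mu_R$. The map $T$ is continuous on $\R^n$ and of class $\mathcal C^1$ away from $0$. At a point of norm $s>0$, its differential multiplies radial vectors by $\tau'(s)$ and the vectors orthogonal to them by $\tau(s)/s$. By the two lemmas, both factors lie in $[0,2\sigma]$. Integrating along segments shows that $T$ is Lipschitz with constant $2\sigma=\sqrt2\,e^2K\le11K$.
\end{proof}

\begin{remark}
In case ii) of Theorem \ref{thm:huet}, condition \eqref{eq:growth} holds with $R=+\infty$ and $K=\omega(n)$. So $\mu$ itself is the image of $\gamma_n$ under a map with Lipschitz constant $11\,\phi^{-1}(n)/\sqrt n$. The conditioning is only needed when $\phi$ grows more slowly.
\end{remark}

\section{Cut-off and isoperimetry for $\mu_{n,\phi}$}\label{sec:isop}

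\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be a Borel set with $\mu(A)=a$. Set $N=n\vee L$ and $R=\phi^{-1}(5N)$. By Lemma \ref{lem:phi} iii),
\[
\mu\{|x|\ge R\}\le2^ne^{-5N/2}\le\big(2e^{-3/2}\big)^ne^{-L}\le\frac{\tilde a}2\le\frac14.
\]
Hence $\mu\ge\frac34\,\mu_R$, and both $A$ and its complement have $\mu_R$-measure at least $\tilde a/2$.

By Lemma \ref{lem:phi} i), $\omega\le\sqrt5\,\Omega$ on $[n,5N]$. For $r<R$, the number $m=n\vee\phi(r)$ belongs to this interval, so
\[
r\le\phi^{-1}(m)=\omega(m)\sqrt m\le\sqrt5\,\Omega\,\sqrt m.
\]
This is \eqref{eq:growth} with $K=\sqrt5\,\Omega$. Proposition \ref{prop:lip} provides a map $T$ which sends $\gamma_n$ to $\mu_R$ and is Lipschitz with constant $\Lambda=25\,\Omega$.

Let $E=T^{-1}(A)$, so that $\tilde a/2\le\gamma_n(E)\le1-\tilde a/2$. Since $T$ maps $E_\varepsilon\setminus E$ into $A_{\Lambda\varepsilon}\setminus A$,
\[
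\mu(A_{\Lambda\varepsilon}\setminus A)\ge\frac34\,\mu_R(A_{\Lambda\varepsilon}\setminus A)\ge\frac34\,\gamma_n(E_\varepsilon\setminus E).
\]
Divide by $\Lambda\varepsilon$, let $\varepsilon\to0$, and apply \eqref{eq:gauss} with $b=\tilde a/2$:
\[
\mu^+(\partial A)\ge\frac{3}{4\Lambda}\,c_0\,\frac{\tilde a}2\sqrt{\log\frac2{\tilde a}}
\ge\frac{c_0}{70}\,\frac{\tilde a\sqrt L}{\Omega}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:huet}]
We compute $\Omega$ with Lemma \ref{lem:phi} ii). In case ii), $\Omega=\omega(n)$, and Theorem \ref{thm:main} is the desired inequality.

In case i), $\omega$ is non-decreasing and $\Omega=\omega(n\vee L)$. As $n\wedge L\ge\log2$, Lemma \ref{lem:phi} i) gives $\omega(n\wedge L)\ge\omega(\log2)\ge\sqrt{\log2}\ \omega(1)$. Therefore
\[
\frac{\sqrt L}{\Omega}=\frac{\sqrt L\ \omega(n\wedge L)}{\omega(n)\,\omega(L)}
\ge\sqrt{\log2}\ \frac{\sqrt n}{\phi^{-1}(n)}\ \phi^{-1}(1)\,\frac L{\phi^{-1}(L)}.
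\]
Both cases thus hold with $C=c_0\sqrt{\log2}/70$.
\end{proof}

\section{The isotropic case and the dependence on $n$}\label{sec:iso}

By symmetry, $\mu$ is isotropic exactly when $\esp_\mu|X|^2=n$. The factor $\omega(n)$ is related to this moment as follows.

\begin{lemma}\label{lem:moment}
We have $\omega(n)\le8\sqrt{\esp_\mu|X|^2/n}$.
\end{lemma}

\begin{proof}
Let $r=\phi^{-1}(n)$ and let $v$ be the volume of the ball of radius $r$. Then $Z_{n,\phi}\ge e^{-n}v$, so
\[
\mu\Big\{|x|\le\frac r{2e}\Big\}\le\frac{(2e)^{-n}v}{Z_{n,\phi}}\le\frac12.
\]
Hence $\esp_\mu|X|^2\ge r^2/(8e^2)\ge r^2/64$.
\end{proof}

This yields the dimension-free inequalities of \cite[Section 7]{huet}, for every $n\ge1$ and with no upper bound on the growth of $\phi$.

\begin{corollary}
Let $\phi_\lambda(r)=\phi(\lambda r)$, with $\lambda>0$ such that $\mu_{n,\phi_\lambda}$ is isotropic. In cases i) and ii) of Theorem \ref{thm:huet} respectively,
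\[
\Is_{\mu_{n,\phi_\lambda}}(a)\ge\frac C8\,\phi^{-1}(1)\,\frac{\tilde a\,L}{\phi^{-1}(L)}
\qquad\text{and}\qquad
\Is_{\mu_{n,\phi_\lambda}}(a)\ge\frac C8\,\tilde a\sqrt L.
\]
\end{corollary}

\begin{proof}
Replacing $\phi$ by $\phi_\lambda$ changes neither the hypotheses of Theorem \ref{thm:huet} nor the ratio $\phi^{-1}(1)/\phi^{-1}(L)$, and Lemma \ref{lem:moment} gives $\sqrt n/\phi_\lambda^{-1}(n)\ge1/8$.
\end{proof}

\begin{remark}
The factor $\sqrt n/\phi^{-1}(n)$ in Theorem \ref{thm:huet} has the best possible order, whatever $\phi$ is. Indeed, the first coordinate under $\mu$ has an even log-concave density $h$, with variance $V=\esp_\mu|X|^2/n$. Every even log-concave probability density on $\R$ with variance $V$ satisfies $h(0)^2\,V\le\frac12$ (Hensley \cite{hensley}). Testing the half-space $\{x_1\le0\}$ and using Lemma \ref{lem:moment}, we find
\[
\Is_\mu\Big(\frac12\Big)\le h(0)\le6\,\frac{\sqrt n}{\phi^{-1}(n)}.
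\]
\end{remark}

\end{document}
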